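# A short proof of the convexity theorem for Borel-invariant varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin and Sjamaar proved that the moment image of an irreducible Borel-invariant subvariety meets the positive Weyl chamber in a rational polytope, whose rational points are the normalized weights of the highest weight sections that are nonzero on the subvariety. We deduce the full theorem from a norm inequality and an elementary lemma on invariant polynomials. Both allow real exponents, so rational and irrational points are treated together. The proof needs no semistability theorem for Kähler metrics, no finite generation theorem and no toric approximation.

## 1. Introduction

### The theorem

Let $M$ be a compact complex manifold and $L$ a positive Hermitian holomorphic line bundle on $M$. Let a compact connected Lie group $G$ act on $(M,L)$, preserving the holomorphic and Hermitian structures. The action extends holomorphically to $G_{\mathbb C}$ and determines a moment map $\Phi\colon M\to\mathfrak g^*$, whose definition is recalled in §3.

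Fix a maximal torus $T\subset G$ and a Borel subgroup $B\supset T$ of $G_{\mathbb C}$. Let $\mathfrak t^*_+$ be the closed positive chamber, $\Lambda\subset\mathfrak t^*$ the weight lattice, and $\Lambda_{\mathbb Q}=\Lambda\otimes\mathbb Q$. We extend elements of $\mathfrak g^*$ complex linearly to $\mathfrak g_{\mathbb C}$, and identify $\mathfrak t^*$ with those that vanish on all root spaces. A weight $\mu$ gives a character $b\mapsto b^\mu$ of $B$, with $(\exp\zeta)^\mu=e^{2\pi i\langle\mu,\zeta\rangle}$ for $\zeta\in\mathfrak b$.

A holomorphic section $s\in\Gamma(M,L^r)$ has *type* $(\mu,r)$ if $b\cdot s=b^\mu s$ for all $b\in B$. For a $B$-invariant irreducible closed analytic subvariety $X\subset M$, put
$$
\begin{aligned}
\Delta(X)&=\Phi(X)\cap\mathfrak t^*_+,\\
\mathcal C(X)&=\{\mu/r : r>0,\ \text{some section of type }(\mu,r)\text{ is not identically zero on }X\}.
\end{aligned}
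$$

**Theorem** (Guillemin–Sjamaar [GS, Theorem 2.1]). *The set $\Delta(X)$ is a rational convex polytope, possibly empty. It is the closure of $\mathcal C(X)$, and $\mathcal C(X)=\Delta(X)\cap\Lambda_{\mathbb Q}$.*

### Previous proofs

The theorem extends results of Atiyah [A] for tori, and of Guillemin–Sternberg [GSt], Mumford [N, Appendix] and Brion [Br] for $G_{\mathbb C}$-invariant varieties. The inclusion $\mathcal C(X)\subset\Delta(X)$ is easy. The rest of the proof in [GS] has three parts.

1. **Finiteness.** The set $\mathcal C(X)$ is a polytope over $\mathbb Q$ by the Hadžiev–Grosshans finite generation theorem, applied to the section ring.
2. **Rational points.** These lie in $\mathcal C(X)$ by the Borel–Weil theorem, the Künneth formula, and the equivalence of analytic and algebraic semistability for arbitrary positive metrics, quoted from [S].
3. **Irrational points.** These are reached through a shrinking sequence of Delzant polytopes. The associated toric manifolds are symplectically induced to $G$-manifolds, and the semistability theorem is applied to their products with $M$.

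There are other approaches in the case of a linear action with the Fubini–Study metric. Franz [F] describes moment polytopes through intersections of weight polytopes. Franks and Walter [FW] relate the rational points to highest weight vectors through a capacity function, citing [GS] for the polytope. Hirai [H] obtains convexity from convex analysis on a symmetric space and its building at infinity. Paradan and Ressayre [PR] prove convexity for $B$-invariant analytic sets in a noncompact Kähler setting, using Kempf–Ness functions and Hesselink–Kempf–Kirwan–Ness stratifications. We do not treat that wider setting.

### What is new

We replace all three parts by a single argument. A point $x$ with $\Phi(x)\in\mathfrak t^*_+$ satisfies a norm inequality whose exponents are the real coordinates of $\Phi(x)$ (Lemma 2). Any such inequality forces its exponent vector into a cone spanned by degrees of invariants taken from a fixed finite list (Lemma 1). This produces a rational polytope $P$ with
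$$
P\cap\Lambda_{\mathbb Q}\ \subset\ \mathcal C(X)\ \subset\ \Delta(X)\ \subset\ P. \tag{1}
$$
The theorem follows at once from (1), because $\Delta(X)$ is closed and a rational polytope is the closure of its rational points. The finite list comes from compactness of a sphere, and it need not generate any algebra.

Several ingredients are borrowed, and we prove each of them here. Minimal vectors and convexity of the logarithm of the norm come from Kempf and Ness [KN]. Step 1 of Lemma 1 is the classical argument of Hilbert and Mumford, and estimates like (2) are familiar in arithmetic invariant theory [Bu]. Adjoining highest weight vectors is a form of the shifting trick. Their direct sum also appears in symplectic implosion [GJS], which [GS, Remark 2.2(ii)] suggests as a route to the theorem. The middle inclusion in (1) is proved as in [GS].

Apart from linear algebra and calculus, we use only these textbook facts.

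* **(a)** The spaces $\Gamma(M,L^r)$ are finite-dimensional, and for some $d>0$ the sections of $L^d$ have no common zero (Kodaira).
* **(b)** $G_{\mathbb C}=G\exp(i\mathfrak g)$ and $\mathfrak g_{\mathbb C}=\mathfrak g+\mathfrak b$. The weights of $B$-eigenvectors in finite-dimensional representations are exactly the dominant weights.
* **(c)** The Euclidean closure of a $G_{\mathbb C}$-orbit in a finite-dimensional representation is Zariski closed, as is the closure of any constructible set [M, Chapter 2].

Fact (c) is only a convenience. Section 5 replaces it by a short integral estimate.

## 2. A lemma on invariant polynomials

Let $E=E_0\oplus\dots\oplus E_m$ be an orthogonal sum of finite-dimensional unitary representations of $G$. By an *invariant* we mean a nonconstant $G_{\mathbb C}$-invariant polynomial $f$ on $E$ that is homogeneous in each summand. Its degree is a vector $\deg f\in\mathbb Z_{\ge0}^{m+1}$.

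**Lemma 1.** *There is a finite set $F$ of invariants with the following property. Let $u=(u_0,\dots,u_m)\in E$ have nonzero components, let $a\in\mathbb R_{\ge0}^{m+1}$, and suppose that*
$$
\delta:=\inf_{g\in G_{\mathbb C}}\ \prod_{j=0}^m\|gu_j\|^{a_j}>0 .
$$
*Then $a$ is a nonnegative linear combination of the vectors $\deg f$ with $f\in F$ and $f(u)\neq0$.*

*Proof.* Put $\rho(v)=\inf_{g\in G_{\mathbb C}}\|gv\|$, and consider the compact set
$$
K=\{v\in E:\ \|v\|=1,\ \ \|gv\|\ge1\text{ for all }g\in G_{\mathbb C}\}.
$$

*Step 1: at each $v\in K$ some invariant is nonzero.* Since $0\notin\overline{G_{\mathbb C}v}$, fact (c) gives a polynomial $p$ that vanishes on $G_{\mathbb C}v$ and has $p(0)=1$. Averaging over $G$ preserves these properties and makes $p$ invariant under $G$, hence under $G_{\mathbb C}$. As $p(v)\ne p(0)$, some nonconstant multihomogeneous component of $p$ is nonzero at $v$. This component is an invariant.

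*Step 2: the choice of $F$.* Invariants can be rescaled, so the open sets $\{|f|>1\}$ cover $K$. Let $F$ index a finite subcover. We claim that
$$
\rho(v)\le 1+\sum_{f\in F}|f(v)|\qquad\text{for all }v\in E. \tag{2}
$$
We may assume $\rho(v)\ge1$. Choose $v'\in\overline{G_{\mathbb C}v}$ of norm $\rho(v)$. Then $v'/\rho(v)\in K$, so $|f(v'/\rho(v))|>1$ for some $f\in F$. If $n\ge1$ is the total degree of $f$, then
$$
|f(v)|=|f(v')|>\rho(v)^n\ge\rho(v).
$$
This proves (2).

*Step 3: separation.* Suppose that $a$ lies outside the stated cone. A finitely generated cone is closed, so there is $\theta\in\mathbb R^{m+1}$ with $\theta\cdot a>0$ and with $\theta\cdot\deg f\le0$ whenever $f\in F$ and $f(u)\ne0$. For $t\ge0$ put
$$
v_t=(e^{t\theta_0}u_0,\dots,e^{t\theta_m}u_m).
$$
For every $f\in F$ we have $|f(v_t)|=e^{t\,\theta\cdot\deg f}|f(u)|\le|f(u)|$. By (2), $\rho(v_t)$ is bounded. On the other hand, a vector is at least as long as each of its components, so for all $g\in G_{\mathbb C}$,
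$$
\|gv_t\|^{a_0+\dots+a_m}\ \ge\ \prod_j\bigl(e^{t\theta_j}\|gu_j\|\bigr)^{a_j}\ \ge\ \delta\,e^{t\,\theta\cdot a}.
$$
Hence $\rho(v_t)\to\infty$, a contradiction. ∎

## 3. The norm inequality

We regard a section $s$ of $L^r$ as a function on the dual bundle $L^*$, homogeneous of degree $r$ on each fibre. Then
$$
(g\cdot s)(z)=s(g^{-1}z),\qquad \|s(x)\|=|s(z)|/\|z\|^r\quad(0\ne z\in L_x^*).
$$

As in [GS], the moment map is defined by Kostant's formula for the action of $\xi\in\mathfrak g$ on sections of $L$:
$$
\xi\cdot\sigma=\nabla_{\xi_M}\sigma+2\pi i\langle\Phi,\xi\rangle\sigma .
$$
Here $\nabla$ is the Chern connection and $\xi_M(x)=\frac{d}{dt}\big|_{0}\exp(-t\xi)x$. We use the formula in the following standard form, where $\operatorname{Im}(\xi+i\eta)=\eta$ for $\xi,\eta\in\mathfrak g$:
$$
\frac{d}{dt}\Big|_{0}\log\|\exp(t\zeta)z\|=2\pi\langle\Phi(x),\operatorname{Im}\zeta\rangle
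\qquad(\zeta\in\mathfrak g_{\mathbb C},\ \ 0\ne z\in L^*_x). \tag{3}
$$
To check (3), take a holomorphic frame $\sigma$ of $L$ near $x$. Since $\nabla\sigma$ is a $(1,0)$-form, Kostant's formula for $\sigma$ extends complex linearly to $\zeta\in\mathfrak g_{\mathbb C}$. Differentiating $\log\|z\|=\log|\sigma(z)|-\log\|\sigma(x)\|$ along $\exp(t\zeta)z$ gives
$$
-\operatorname{Re}\frac{\zeta\cdot\sigma-\nabla_{\zeta_M}\sigma}{\sigma}(x)
=-\operatorname{Re}\bigl(2\pi i\langle\Phi(x),\zeta\rangle\bigr),
$$
which is the right side of (3).

Now choose dominant weights $\varpi_1,\dots,\varpi_m$ that span $\mathfrak t^*_+$ as a convex cone. For example, take positive multiples of the fundamental weights, a basis of the character group of $G$, and the negatives of that basis. Let $E_j$ be the irreducible unitary representation of highest weight $\varpi_j$, and let $w_j\in E_j$ be a highest weight vector of norm $1$.

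**Lemma 2.** *Suppose that $\Phi(x)=\sum_{j=1}^m a_j\varpi_j$ with real $a_j\ge0$, and let $z\in L_x^*$ have norm $1$. Then*
$$
\|gz\|\prod_{j=1}^m\|gw_j\|^{a_j}\ge1\qquad\text{for all }g\in G_{\mathbb C}.
$$

*Proof.* Since $G$ preserves all the norms, by (b) we may take $g=\exp(i\xi)$ with $\xi\in\mathfrak g$.

Because $L$ is positive, $\log\|\cdot\|$ is plurisubharmonic on $L^*$ away from the zero section. So $\tau\mapsto\log\|\exp(\tau\xi)z\|$ is subharmonic on $\mathbb C$. It depends only on $\operatorname{Im}\tau$, so it is a convex function of $\operatorname{Im}\tau$ and lies above its tangent line at $0$. By (3),
$$
\|gz\|\ge e^{2\pi\langle\Phi(x),\xi\rangle}.
$$

The operator $i\xi$ on $E_j$ is Hermitian. Root vectors send $w_j$ into its orthogonal complement, so $(i\xi w_j\mid w_j)=-2\pi\langle\varpi_j,\xi\rangle$. The spectral theorem and convexity of the exponential give
$$
\|gw_j\|\ge(e^{i\xi}w_j\mid w_j)\ge e^{(i\xi w_j\mid w_j)}=e^{-2\pi\langle\varpi_j,\xi\rangle}.
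$$
Raise these inequalities to the powers $a_j$ and multiply them with the inequality for $\|gz\|$. The exponents cancel. ∎

## 4. Proof of the theorem

Take $d$ as in (a), and give $E_0=\Gamma(M,L^d)^*$ a $G$-invariant inner product. The evaluation map
$$
\operatorname{ev}\colon L^*\to E_0,\qquad \operatorname{ev}(z)(s)=s(z),
$$
is holomorphic, $G_{\mathbb C}$-equivariant and homogeneous of degree $d$ on the fibres. It has no zero on the compact unit circle bundle. Hence there is $c>0$ with
$$
\|\operatorname{ev}(z)\|^{1/d}\ge c\,\|z\|\qquad\text{for all }z\in L^*. \tag{4}
$$

Let $F$ be the finite set given by Lemma 1 for $E=E_0\oplus E_1\oplus\dots\oplus E_m$. For $f\in F$ of degree $(n_0,\dots,n_m)$, define
$$
s_f(z)=f(\operatorname{ev}(z),w_1,\dots,w_m),\qquad \mu_f=\sum_{j=1}^m n_j\varpi_j,\qquad r_f=dn_0 .
$$
Then $s_f$ is a holomorphic section of $L^{r_f}$. It has type $(\mu_f,r_f)$, because the invariance of $f$ gives
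$$
s_f(b^{-1}z)=f(\operatorname{ev}(z),bw_1,\dots,bw_m)=b^{\mu_f}s_f(z)\qquad(b\in B).
$$
If $r_f=0$, then $s_f$ is constant, so either $s_f=0$ or $\mu_f=0$. Define the rational polytope
$$
P=\operatorname{conv}\{\mu_f/r_f:\ f\in F,\ r_f>0,\ s_f|_X\not\equiv0\}.
$$
It remains to prove the three inclusions in (1).

**The inclusion $\Delta(X)\subset P$.** Let $x\in X$ and suppose $\lambda=\Phi(x)\in\mathfrak t^*_+$. Write $\lambda=\sum_{j=1}^m a_j\varpi_j$ with $a_j\ge0$, and choose $z\in L_x^*$ of norm $1$. By Lemma 2 and (4), the hypothesis of Lemma 1 holds, with $\delta\ge c$, for
$$
u=(\operatorname{ev}(z),w_1,\dots,w_m),\qquad a=(1/d,a_1,\dots,a_m).
$$
Thus $a=\sum_f c_f\deg f$ with $c_f\ge0$, where the sum runs over those $f\in F$ with $s_f(x)\ne0$. Applying the linear map $n\mapsto(\sum_{j\ge1}n_j\varpi_j,\ dn_0)$ gives
$$
(\lambda,1)=\sum_f c_f\,(\mu_f,r_f).
$$
The terms with $r_f=0$ vanish. So $\lambda$ is a convex combination of the remaining points $\mu_f/r_f$, with coefficients $c_fr_f$. Hence $\lambda\in P$.

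**The inclusion $P\cap\Lambda_{\mathbb Q}\subset\mathcal C(X)$.** A rational point $\lambda\in P$ is a convex combination, with rational coefficients, of the points that define $P$. Clearing denominators gives
$$
(r\lambda,r)=\sum_f k_f(\mu_f,r_f)
$$
with integers $r>0$ and $k_f\ge0$, where only $f$ with $s_f|_X\not\equiv0$ occur. The product $\prod_f s_f^{k_f}$ has type $(r\lambda,r)$. It is not identically zero on $X$, because $X$ is irreducible.

**The inclusion $\mathcal C(X)\subset\Delta(X)$.** Let $s$ have type $(r\lambda,r)$, with $r>0$ and $s|_X\not\equiv0$. By (b), $\lambda\in\mathfrak t_+^*$. Let $x$ maximize $\|s\|$ on the compact set $X$, and let $0\neq z\in L_x^*$. For $\zeta\in\mathfrak b$ the curve $\exp(t\zeta)x$ stays in $X$, and
$$
\log\|s(\exp(t\zeta)x)\|=\log|s(z)|+2\pi rt\,\langle\lambda,\operatorname{Im}\zeta\rangle-r\log\|\exp(t\zeta)z\|.
$$
The derivative at $t=0$ vanishes, so (3) gives $\langle\lambda-\Phi(x),\operatorname{Im}\zeta\rangle=0$. Since $\mathfrak g_{\mathbb C}=\mathfrak g+\mathfrak b$, we have $\operatorname{Im}\mathfrak b=\mathfrak g$. Therefore $\Phi(x)=\lambda$.

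This proves (1). Taking closures gives $P=\overline{\mathcal C(X)}=\Delta(X)$, and intersecting with $\Lambda_{\mathbb Q}$ gives $\mathcal C(X)=\Delta(X)\cap\Lambda_{\mathbb Q}$. ∎

## 5. Remarks

The proof above does not depend on this section.

**Weaker hypotheses.** Positivity was used only for (a) and for plurisubharmonicity. The theorem therefore holds whenever the curvature of $L$ is semipositive and some positive power of $L$ is generated by its global sections.

**Uniformity.** The set $F$ does not depend on $X$, so only finitely many polytopes $\Delta(X)$ occur. The zero set of each $s_f$ is closed and $B$-invariant, so
$$
\Delta(\overline{Bx})=\operatorname{conv}\{\mu_f/r_f:\ f\in F,\ r_f>0,\ s_f(x)\ne0\}.
$$
The genericity and semicontinuity statements of [GS, §2] can be read off from this formula.

**Avoiding fact (c).** This fact was used only in Step 1 of Lemma 1. Here is a proof of that step by calculus. It is a variant of [FW, §3], with Laplace's method replaced by a kernel of the kind used to construct peak functions [R, Chapter 10].

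Let $v\in K$. Since $\|\exp(it\xi)v\|$ is minimal at $t=0$, we have $(\xi v\mid v)=0$ for all $\xi\in\mathfrak g$. The polynomials
$$
p_n(y)=\int_G(gy\mid v)^n\,dg
$$
are $G$-invariant and homogeneous of degree $n$. It suffices to show that $p_n(v)\ne0$ for some $n\ge1$. Suppose not.

Let $O$ be the compact manifold $Gv$ with its invariant probability measure. Fix an integer $q>\dim O$ and put $h(y)=1-(y\mid v)$. Expanding in powers of $(y\mid v)$ gives
$$
\int_O(\varepsilon+h(y))^{-q}\,dy=(1+\varepsilon)^{-q}\le1\qquad(\varepsilon>0). \tag{5}
$$

On $O$ we have $\operatorname{Re}h(y)=\frac12\|y-v\|^2$. Near $v$, write $y=\exp(\xi)v$ with $\xi$ in a complement of the stabilizer algebra, so that $\|\xi\|$ is comparable to $\|y-v\|$. Since $(\xi v\mid v)=0$ and $(\xi^2v\mid v)$ is real, $|\operatorname{Im}h(y)|\le C\|y-v\|^3$ for some constant $C$.

Hence there is a neighbourhood $U$ of $v$ in $O$ on which $|h(y)|\le\|y-v\|^2$ and $|\arg(\varepsilon+h(y))|\le\pi/(3q)$ for all $\varepsilon>0$. On $U$,
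$$
\operatorname{Re}\,(\varepsilon+h(y))^{-q}\ge\tfrac12\bigl(\varepsilon+\|y-v\|^2\bigr)^{-q}.
$$
The integral of the right side over $U$ tends to infinity as $\varepsilon\to0$. Outside $U$, the integrand in (5) is bounded uniformly in $\varepsilon$. This contradicts (5).

## References

[A] M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982), 1–15.

[Br] M. Brion, *Sur l'image de l'application moment*, Lecture Notes in Math. 1296, Springer, 1987, 177–192.

[Bu] J.-F. Burnol, *Remarques sur la stabilité en arithmétique*, Internat. Math. Res. Notices (1992), 117–127.

[F] M. Franz, *Moment polytopes of projective $G$-varieties and tensor products of symmetric group representations*, J. Lie Theory 12 (2002), 539–549.

[FW] C. Franks and M. Walter, *Minimal length in an orbit closure as a semiclassical limit*, arXiv:2004.14872.

[GJS] V. Guillemin, L. Jeffrey and R. Sjamaar, *Symplectic implosion*, Transform. Groups 7 (2002), 155–184.

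[GS] V. Guillemin and R. Sjamaar, *Convexity theorems for varieties invariant under a Borel subgroup*, Pure Appl. Math. Q. 2 (2006), 637–653; arXiv:math/0504537.

[GSt] V. Guillemin and S. Sternberg, *Convexity properties of the moment mapping*, Invent. Math. 67 (1982), 491–513.

[H] H. Hirai, *Convex analysis on Hadamard spaces and scaling problems*, arXiv:2203.03193.

[KN] G. Kempf and L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979, 233–243.

[M] D. Mumford, *Algebraic Geometry I: Complex Projective Varieties*, Springer, 1976.

[N] L. Ness, *A stratification of the null cone via the moment map*, with an appendix by D. Mumford, Amer. J. Math. 106 (1984), 1281–1329.

[PR] P.-E. Paradan and N. Ressayre, *HKKN-stratifications in a non-compact framework*, arXiv:2505.03259.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

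[S] R. Sjamaar, *Holomorphic slices, symplectic reduction and multiplicities of representations*, Ann. of Math. 141 (1995), 87–129.
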